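\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

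\begin{document}

\title{Sharp query complexity of unitary tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many queries are needed to learn an unknown unitary on $\C^d$ to diamond distance $\epsilon$ with failure probability $\eta$. For fixed $\eta$ and $d\to\infty$ the answer is asymptotic to $\frac{d^2}{2}\big(\frac{\pi}{\arcsin\epsilon}-1\big)$, and access to the inverse reduces it by a factor of exactly two. For small $\epsilon$ and all $\eta\le1/3$, it is of order $(d^2+d\log(1/\eta))/\epsilon$ without the inverse and $(d^2+\log d\,\log(1/\eta))/\epsilon$ with it. The proofs rest on uncertainty inequalities on the torus and on the unitary group.
\end{abstract}

\maketitle

\noindent\textit{Keywords}: Unitary tomography, Diamond distance, Query complexity, Uncertainty inequality on torus, Sharp constant.

\smallskip
\noindent 2020 \textit{Mathematics Subject Classification}: 81P18, 68Q12, 43A75, 42B05.

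\section{Introduction and Main Results}

We study the cost of the following task, particularly as $d\to\infty$. An algorithm has black-box access to an unknown $U\in\U(d)$ and must output $V\in\U(d)$ such that
\begin{equation}\label{task}
\tfrac12\|\mathcal U-\mathcal V\|_\diamond\le\epsilon ,
\end{equation}
where $\mathcal U(X)=UXU^*$, $\mathcal V(X)=VXV^*$ and $\|\cdot\|_\diamond$ is the diamond norm. Between queries it may perform arbitrary operations on a workspace of any size. In \emph{model 1} a query applies $U$ or controlled-$U$. In \emph{model 2} it may also apply $U^{-1}$ or controlled-$U^{-1}$. For $\kappa\in\{1,2\}$, let $N_\kappa(d,\epsilon,\eta)$ be the least $n$ such that some algorithm in model $\kappa$, making at most $n$ queries, achieves \eqref{task} with probability at least $1-\eta$ for every $U$.

Haah, Kothari, O'Donnell and Tang \cite{HKOT} proved that $N_1$ and $N_2$ are both of order $d^2/\epsilon$ when $\eta=1/3$ and $\epsilon$ is small. They reach general $\eta$ by repetition, with $O(d^2\log(1/\eta)/\epsilon)$ queries. Recently Scully and Zhou \cite{SZ} obtained $O(d^2\log d/\epsilon)$ with parallel queries, and He, Li and Yang \cite{HLY} removed the logarithm. There is also a large literature on the weaker criterion of average fidelity, see \cite{CDS,Ka,YRC,YYM}.

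These bounds leave three questions open. What is the constant in front of $d^2/\epsilon$? What is the true dependence on $\eta$? And does the inverse help, as it does for amplitude amplification \cite{TW}? To our knowledge none of them has been answered. In this work we answer all three. Put
\begin{equation}\label{nstar}
n_*:=\frac{d^2}{2}\Big(\frac{\pi}{\arcsin\epsilon}-1\Big),\qquad a_1(d):=d,\qquad a_2(d):=\log d .
\end{equation}

\begin{theorem}\label{thm1}
Let $\kappa\in\{1,2\}$ and $\delta,\epsilon_0\in(0,1)$. There is $C=C(\delta,\epsilon_0)$ such that the following hold for $d\ge C$ and $0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item If $U$ is Haar distributed, an algorithm in model $\kappa$ with at most $(1-\delta)n_*/\kappa$ queries achieves \eqref{task} with probability at most $C/d^2$.
\item For every $0<\eta<1$,
\[
N_\kappa(d,\epsilon,\eta)\le(1+\delta)\frac{n_*}{\kappa}+C\,\frac{a_\kappa(d)\log(1/\eta)}{\epsilon}.
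\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
There are absolute constants $c,C>0$ such that for $\kappa\in\{1,2\}$, $d\ge2$, $0<\epsilon\le1/20$ and $0<\eta\le1/3$,
\[
c\,\frac{d^2+a_\kappa(d)\log(1/\eta)}{\epsilon}\le N_\kappa(d,\epsilon,\eta)\le C\,\frac{d^2+a_\kappa(d)\log(1/\eta)}{\epsilon}.
\]
\end{theorem}

Theorem \ref{thm1} gives the sharp constants at once. In the next two statements $d\to\infty$, while $\epsilon$ and $\eta$ may depend on $d$ but stay bounded away from $1$.

\begin{corollary}
If $\log(1/\eta)=o(d)$, then
\[
N_1(d,\epsilon,\eta)=(1+o(1))\,\frac{d^2}{2}\Big(\frac{\pi}{\arcsin\epsilon}-1\Big).
\]
\end{corollary}

\begin{corollary}
If $\log(1/\eta)=o(d^2/\log d)$, then
\[
N_2(d,\epsilon,\eta)=(1+o(1))\,\frac{d^2}{4}\Big(\frac{\pi}{\arcsin\epsilon}-1\Big).
\]
\end{corollary}

\begin{remark}
As $\epsilon\to0$ these become $\pi d^2/(2\epsilon)$ and $\pi d^2/(4\epsilon)$. The inverse saves a factor $2$ at fixed confidence, and a factor of order $d/\log d$ once $\log(1/\eta)\ge d^2$. Our algorithms use no controlled queries, and in model 1 all their queries are parallel. The lower bounds remain true if $U^T$ is also allowed in model 1, and $U^T$ and $\overline U$ in model 2. We make no claim about gate complexity.
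\end{remark}

\begin{remark}
We pass between the lattice and the torus as in Gupta's work on discrete Hardy inequalities \cite{G1}; see \cite{G2} for antisymmetric functions. There a weighted inequality on $\Z^d$ is moved to the torus by the Fourier transform and then proved with its dependence on $d$ under control. Here the number of queries is the weight on $\Z^d$, and \eqref{task} is a concentration condition on the torus. For the sharp lower bound we must work on all of $\U(d)$, and a commutator identity takes the place of the expansion of squares used in \cite{G1}.
\end{remark}

\begin{remark}
Several other ideas are borrowed. Lemma \ref{lem:poly} is the polynomial method \cite{BBCMW}. The measurement in Lemma \ref{lem:alg} is that of \cite{CDS}, and its one-query step is close to the Clebsch--Gordan constructions of \cite{GY}. The operator $K$ below is a matrix form of the Calogero--Sutherland Lax operator, compare \cite{NS}. Theorem \ref{thm:unc} was suggested by Putnam's inequality \cite{Pu} and the Carey--Pincus theory \cite{CP}, although it does not use them. The window in Lemma \ref{lem:slater} is of the type in \cite{DGM}, and the truncation in Lemma \ref{lem:mult} resembles Sherstov's robust polynomials \cite{Sh}.
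\end{remark}

\begin{remark}
When $a_\kappa(d)\log(1/\eta)$ is comparable to $d^2$ or larger, we find $N_\kappa$ only up to a constant factor. We do not know the sharp constant in that range.
\end{remark}

Section \ref{sec:conv} translates algorithms into functions on $\U(d)$ and on $\Z^d$, and back. Section \ref{sec:ineq} contains the uncertainty inequalities and the test functions that match them. The main results are deduced in Section \ref{sec:proofs}.

\section{Equivalent integral problems}\label{sec:conv}

Haar measures on $\U(d)$ and on $\T^d=(-\pi,\pi]^d$ have total mass one. For finitely supported $u$ on $\Z^d$ we write $\widehat u(x)=\sum_\ell u(\ell)e^{i\ell\cdot x}$. Throughout, $P:=\arcsin\epsilon<\pi/2$, so that
\begin{equation}\label{nsize}
\frac{\pi d^2}{4P}\le n_*\le\frac{\pi d^2}{2P}.
\end{equation}
Let $\Omega$ be the set of unitaries whose spectrum lies in some closed arc of length $2P$, and let $\Gamma:=\{x\in\T^d:\diag(e^{ix_j})\in\Omega\}$. The left side of \eqref{task} equals $\sqrt{1-r^2}$, where $r$ is the distance from $0$ to the convex hull of the spectrum of $V^{-1}U$ \cite[Section 3.3]{Wa}. Hence \eqref{task} holds exactly when $V^{-1}U\in\Omega$.

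The irreducible representations $(\pi_\lambda,V_\lambda)$ of $\U(d)$ are indexed by nonincreasing $\lambda\in\Z^d$. Their spaces of matrix coefficients $\cE_\lambda$ decompose $L^2(\U(d))$ orthogonally. By the Pieri rule, $V_\lambda\otimes\C^d$ is the sum of those $V_{\lambda+e_j}$ for which $\lambda+e_j$ is nonincreasing. Set
\[
\cP_1(n):=\bigoplus_{|\lambda|_1\le n,\ \lambda_d\ge0}\cE_\lambda,\qquad
\cP_2(n):=\bigoplus_{|\lambda|_1\le n}\cE_\lambda .
\]
These are the polynomials of degree at most $n$ in the entries of $U$, and in the entries of $U$ and $\overline U$, respectively. Finally, let $\rho:=(d-1,\dots,1,0)$ and $\Delta(x):=\prod_{j<k}(e^{ix_j}-e^{ix_k})$.

\begin{lemma}\label{lem:poly}
Suppose that an algorithm in model $\kappa$ with at most $n$ queries achieves \eqref{task} with probability $p>0$ when $U$ is Haar distributed.
\begin{enumerate}
\item There is $f\in\cP_\kappa(n)$ with $\|f\|_2=1$ and $\int_\Omega|f|^2\ge p$.
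\item There is $u$ on $\Z^d$ with $\|u\|_2=1$ and $\int_\Gamma|\widehat u|^2\ge p$, supported in $\{|\ell|_1\le n+\binom d2\}$, and also in $\N_0^d$ if $\kappa=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Defer all measurements. The final state $\xi(U)$ then has coordinates in $\cP_\kappa(n)$. These states span a finite-dimensional space, on which the final measurement has the form $B(V)^*B(V)\,\mu(dV)$ for a finite measure $\mu$. By invariance of Haar measure, $X=V^{-1}U$ has density
\[
\int\|B(V)\xi(VX)\|^2\,\mu(dV).
\]
Each coordinate of $X\mapsto B(V)\xi(VX)$ lies in $\cP_\kappa(n)$. So the law of $X$ is a mixture of probability densities $|f|^2$ with $f\in\cP_\kappa(n)$, and one of them gives $\Omega$ mass at least $p$. This proves (1).

By the Weyl integration formula, there is $V\in\U(d)$ for which the trigonometric polynomial $\Delta(x)f(V\diag(e^{ix_j})V^{-1})$ is nonzero and has at least a fraction $p$ of its squared norm on $\Gamma$. Its normalized Fourier coefficients give (2).
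\end{proof}

For the converse we use the lattice weight
\[
W(\ell):=\min_{s\in S_d}|\ell-s\rho|_1,\qquad\ell\in\Z^d .
\]
It is symmetric and $1$-Lipschitz for $|\cdot|_1$. Since the monotone matching is optimal on the line, $W(\lambda+\rho)=|\lambda|_1$ for nonincreasing $\lambda$, and
\begin{equation}\label{Wcount}
W(\ell)=\sum_{t\in\Z}|\nu_t(\ell)-\nu_t(\rho)|,\qquad\nu_t(\ell):=\#\{j:\ell_j\ge t\}.
\end{equation}

\begin{lemma}\label{lem:alg}
Let $u\ne0$ be antisymmetric and supported in $\{W\le n\}$, and suppose that $\int_{\T^d\setminus\Gamma}|\widehat u|^2\le\eta\int_{\T^d}|\widehat u|^2$. Then $N_2(d,\epsilon,\eta)\le n$. If $u$ is also supported in $\N_0^d$, then $N_1(d,\epsilon,\eta)\le n$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is invariant under $x\mapsto x+(t,\dots,t)$. Both integrals therefore split over the parts of $u$ on which $\sum_j\ell_j$ is constant, and we may replace $u$ by one such part. Put $v_\lambda:=u(\lambda+\rho)$ and normalize so that $\sum|v_\lambda|^2=1$. Then $\sum_j\lambda_j$ has a fixed value $r$ whenever $v_\lambda\ne0$. By the Weyl character formula, $\widehat u=\Delta f$ on the diagonal matrices, where $f:=\sum v_\lambda\tr\pi_\lambda$.

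Regard $\psi_\lambda:=\pi_\lambda(U)/\sqrt{\dim V_\lambda}$ as a unit vector for the Hilbert--Schmidt norm. We show how to prepare $\bigoplus_\lambda v_\lambda\psi_\lambda$. If $u$ is supported in $\N_0^d$, every $\pi_\lambda$ involved occurs in $U^{\otimes r}$, so $r\le n$ parallel queries applied to a fixed state suffice.

In general, let $\lambda'=\lambda+e_j$ be nonincreasing and let $T:V_{\lambda'}\to V_\lambda\otimes\C^d$ be an isometric intertwiner. The maps
\[
T_1A:=\sqrt{\dim V_\lambda/\dim V_{\lambda'}}\,(A\otimes I)T,\qquad T_2B:=TB
\]
are isometries for the Hilbert--Schmidt norms, the first by Schur's lemma. They do not depend on $U$, and $(I\otimes U)T_1\psi_\lambda=T_2\psi_{\lambda'}$. Thus one query to $U$ turns $\psi_\lambda$ into $\psi_{\lambda'}$, and one query to $U^{-1}$ does the reverse. Let $n'\le n$ be the largest $|\lambda|_1$ with $v_\lambda\neq0$. Each such $\lambda$ can be reached from $0$ through nonincreasing vectors by $(n'+r)/2$ unit steps up followed by $(n'-r)/2$ unit steps down, with any spare steps spent in the first coordinate. Follow these paths coherently, with the isometries controlled by a register holding $\lambda$. This prepares the state with $n'$ queries.

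By Schur orthogonality, the vectors $\bigoplus_\lambda\sqrt{\dim V_\lambda}\,\pi_\lambda(V)$, $V\in\U(d)$, resolve the identity. The corresponding measurement outputs $V$ with density $|f(V^{-1}U)|^2$. By the Weyl integration formula it fails with probability at most $\eta$, for every $U$.
\end{proof}

\section{Uncertainty inequalities on the group and the torus}\label{sec:ineq}

We begin with the inequality behind the sharp constant. To a nonincreasing $\lambda\in\Z^d$ we attach a set of measure $d$ and its Poisson integral:
\[
A_\lambda:=\bigcup_{j=1}^d[\lambda_j-j,\lambda_j-j+1],\qquad
\beta_\lambda(t+iy):=\int_{A_\lambda}\frac{y\,ds}{(s-t)^2+y^2}\in(0,\pi),
\]
where $y>0$. Thus $\beta_\lambda/\pi$ is a local density of the lattice points $\lambda_j-j$. We will show that concentration on $\Omega$ prevents this density from rising above $P/\pi$.

Let $\mathcal H$ be the $L^2$ space of $d\times d$ matrix-valued functions on $\U(d)$, with the Hilbert--Schmidt inner product, linear in the second argument. For $\Phi\in\mathcal H$ and scalar $f$, put
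\[
(S\Phi)(U):=U\Phi(U),\qquad\iota f:=fI,\qquad J:=\iota\iota^* .
\]
Then $S$ is unitary, $\iota^*\Phi=\tr\Phi$ and $\|\iota\|^2=d$. For skew-Hermitian $A$ let $L_A\Phi(U):=\frac{d}{ds}\Phi(e^{sA}U)|_{s=0}$, and extend $L_A$ complex-linearly in $A$. With $E_{ab}$ the matrix units, define
\[
K\Phi:=\sum_{a,b}(L_{E_{ab}}\Phi)E_{ba}.
\]

\begin{lemma}\label{lem:K}
The operator $K$ is an orthogonal sum of Hermitian operators on the spaces $\cE_\lambda\otimes\C^{d\times d}$, and so has a self-adjoint closure. Let $z=t+iy$ with $y>0$, and put $R:=(K-z)^{-1}$ and $G:=1-\iota^*R\iota$.
\begin{enumerate}
\item $SKS^*=K-J$.
\item $G$ acts on $\cE_\lambda$ as the scalar $\exp\big(-\int_{A_\lambda}\frac{ds}{s-z}\big)$. Hence $G=|G|e^{-i\beta}$, where $\beta$ acts on $\cE_\lambda$ as $\beta_\lambda(z)$, and $|G|\ge e^{-d/y}$.
\item If $\chi:\U(d)\to\R$ is $1$-Lipschitz for the operator norm, then
\[
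\|[\chi,R]\Phi\|\le y^{-1}\|R\Phi\|,\quad\|[\chi,R^*]\Phi\|\le y^{-1}\|R^*\Phi\|,\quad\|[\chi,\beta]\|\le d/y^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi\in\cE_\lambda\otimes\C^{d\times d}$ as the partial trace $\tr_{V_\lambda}[\mathbf A(\pi_\lambda(U)\otimes I)]$, with $\mathbf A$ an operator on $V_\lambda\otimes\C^d$. This correspondence is a multiple of an isometry. Under it, $K$ multiplies $\mathbf A$ on the right by the Hermitian operator $\Theta:=\sum\pi_\lambda(E_{ab})\otimes E_{ba}$.

(1) Since $\sum E_{ab}XE_{ba}=(\tr X)I$, the Leibniz rule gives $KS=JS+SK$.

(2) This is the Perelomov--Popov formula \cite{PP}; we recall the proof. The quadratic Casimir element equals $\sum_j\lambda_j(\lambda_j+d+1-2j)$ on $V_\lambda$. Hence $\Theta$ equals $c_j:=\lambda_j-j+1$ on the summand $V_{\lambda+e_j}$. By Schur's lemma and Weyl's dimension formula, $G$ acts on $\cE_\lambda$ as
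\[
1+\sum_j\frac{\dim V_{\lambda+e_j}}{\dim V_\lambda}\,\frac1{z-c_j}
=1+\sum_j\frac1{z-c_j}\prod_{k\ne j}\frac{c_j-c_k+1}{c_j-c_k}
=\prod_j\frac{z-c_j+1}{z-c_j},
\]
where absent summands have dimension zero. This product is the stated exponential.

(3) After convolution we may assume that $\chi$ is smooth. Then $[K,\chi]$ is right multiplication by the matrix $B:=\sum(L_{E_{ab}}\chi)E_{ba}$. It is skew-Hermitian, and $|v^*Bv|=|L_{ivv^*}\chi|\le1$ for unit vectors $v$. Thus $\|[K,\chi]\|\le1$, and $[\chi,R]=R[K,\chi]R$ gives the first bound. The second is the same. For the third, the resolvent identity gives
\[
\iota^*(K-sJ-z)^{-1}\iota=\frac{1-G}{1-s(1-G)},\qquad\text{so}\qquad
\beta=\Im\int_0^1\iota^*(K-sJ-z)^{-1}\iota\,ds .
\]
As $\chi$ commutes with $\iota$ and $J$, the bound follows from $\|[K,\chi]\|\le1$ and $\|\iota\|^2=d$.
\end{proof}

For the next three statements, fix $P_0<\pi/2$ and $0<\gamma<1/10$ with $(1+\gamma)P_0\le\pi/2$. The constants $c,C>0$ in them depend only on $P_0$ and $\gamma$. We assume $P\le P_0$ and set
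\begin{equation}\label{param}
y:=\gamma^2d/P,\qquad\beta_0:=(1+\gamma)P .
\end{equation}
Let $\sigma(U)$ be the distance from $U$ to $\Omega$ in the operator norm.

\begin{theorem}[Uncertainty inequality on the group]\label{thm:unc}
Let $d\ge C$ and $\Im z=y$. If $g$ lies in the sum of those $\cE_\lambda$ with $|\beta_\lambda(z)-\beta_0|\le\gamma P/4$, then
\begin{equation}\label{unc}
P^2\int_{\U(d)}|g|^2\le C\int_{\U(d)}\sigma^2|g|^2 .
\end{equation}
\end{theorem}

\begin{proof}
We construct two vectors whose mean phases differ by about $2\beta_0$, which cannot happen if both are concentrated near $\Omega$.

For $U\in\Omega$, let $\zeta(U)$ be the midpoint of the shortest arc containing the spectrum of $U$. The spectra of two unitaries are within Hausdorff distance $\|U-U'\|$ of each other, and these arcs have length at most $2P_0<\pi$. So $\zeta$ is $C$-Lipschitz on $\Omega$. Extend it to a $C$-Lipschitz function on $\U(d)$ with $|\zeta|\le1$.

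Let $\cK$ be the convex hull of $\{e^{i\theta}:|\theta|\le P\}$. For $U\in\Omega$ the numerical range of $\zeta(U)U^*$ lies in $\cK$. For general $U$ it lies within $C\sigma(U)$ of $\cK$. By convexity, every unit vector $\Xi\in\mathcal H$ satisfies
\begin{equation}\label{numrange}
\dist\big(\langle\Xi,\zeta S^*\Xi\rangle,\cK\big)\le C\|\sigma\Xi\| .
\end{equation}

Put $\Phi:=R\iota g$ and $\Psi:=R^*\iota g$. The Cayley transform $Z:=(K-\bar z)R=1+2iyR$ is unitary and $Z\Psi=\Phi$. We may scale $g\neq0$ so that $\|\Phi\|=\|\Psi\|=1$. The identity $(K-J-z)R\iota=\iota G$ and Lemma \ref{lem:K}(1) give
\[
S^*R\iota=RS^*\iota G,\qquad\text{and likewise}\qquad S^*R^*\iota=R^*S^*\iota G^* .
\]
Therefore
\[
ZS^*\Psi=RS^*\iota G^*g=S^*R\iota G^{-1}G^*g=S^*R\iota e^{2i\beta}g .
\]
The map $R\iota$ sends different $\cE_\lambda$ to orthogonal subspaces. So the hypothesis on $g$ gives $\|R\iota e^{2i\beta}g-e^{2i\beta_0}\Phi\|\le\gamma P/2$. Also $\|[\zeta,Z]\|\le C/y$ by Lemma \ref{lem:K}(3). Multiplying the last display by $\zeta$ and pairing with $\Phi=Z\Psi$, we obtain
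\begin{equation}\label{phase}
\big|\langle\Psi,\zeta S^*\Psi\rangle-e^{2i\beta_0}\langle\Phi,\zeta S^*\Phi\rangle\big|\le\frac{\gamma P}{2}+\frac Cy .
\end{equation}
Since $\beta_0\le\pi/2$, the set $e^{i\beta_0}\cK$ lies in $\{\Im w\ge\sin\gamma P\}$, and $e^{-i\beta_0}\cK$ is its mirror image. Hence $\dist(\cK,e^{2i\beta_0}\cK)\ge2\sin\gamma P\ge\gamma P$. Together with \eqref{numrange} and \eqref{phase}, this yields
\begin{equation}\label{lowersigma}
\frac{\gamma P}{2}\le C\big(\|\sigma\Phi\|+\|\sigma\Psi\|+y^{-1}\big).
\end{equation}

By Lemma \ref{lem:K}(3), both $\|\sigma\Phi\|$ and $\|\sigma\Psi\|$ are at most $\sqrt d\,y^{-1}\|\sigma g\|+y^{-1}$. Moreover $2iy\,\iota^*R^*R\iota=G^*-G$, so Lemma \ref{lem:K}(2) and \eqref{param} give
\[
1=\|\Phi\|^2=y^{-1}\langle g,|G|\sin\beta\,g\rangle\ge cPy^{-1}\|g\|^2=c\gamma^2dy^{-2}\|g\|^2 .
\]
Thus \eqref{lowersigma} implies $\gamma P/2\le C\|\sigma g\|/\|g\|+CP/d$. For large $d$ this is \eqref{unc}.
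\end{proof}

\begin{corollary}\label{cor:small}
Let $d\ge C$ and $\Im z=y$. If $g$ lies in the sum of those $\cE_\lambda$ with $|\beta_\lambda(z)-\beta_0|\le\gamma P/8$, then $\|\one_\Omega g\|\le Cd^{-1}\|g\|$.
\end{corollary}

\begin{proof}
Choose a real $F\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ on $[-\frac18,\frac18]$, and set $h:=F((\beta-\beta_0)/(\gamma P))$. Write $F$ as a Fourier integral and use $\|[\sigma,e^{is\beta}]\|\le|s|\,\|[\sigma,\beta]\|$. Lemma \ref{lem:K}(3) then gives
\[
\|[\sigma,h]\|\le\frac{Cd}{Py^2}\le\frac{CP}{d}.
\]
Theorem \ref{thm:unc} applies to every function in the range of $h$. Since $\sigma\one_\Omega=0$, for all $f\in L^2(\U(d))$ we get
\[
P\|h\one_\Omega f\|\le C\|\sigma h\one_\Omega f\|=C\|[\sigma,h]\one_\Omega f\|\le CPd^{-1}\|f\| .
\]
Hence $\|\one_\Omega h\|=\|h\one_\Omega\|\le C/d$. Finally, $hg=g$.
\end{proof}

The value $n_*/\kappa$ enters through the next lemma.

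\begin{lemma}\label{lem:cover}
There is a set $\mathcal Z$ of at most $C$ points on the line $\Im z=y$ with the following property. If $\kappa|\lambda|_1<(1-10\gamma)n_*$, and $\lambda_d\ge0$ in case $\kappa=1$, then $|\beta_\lambda(z)-\beta_0|\le\gamma P/8$ for some $z\in\mathcal Z$.
\end{lemma}

\begin{proof}
Suppose first that $\beta_\lambda\le\beta_0$ on the whole line. Let $I$ be an interval and $r:=\gamma d/P$. The Poisson kernel has mass at most $2y/(\pi r)$ outside $[-r,r]$. Integrating $\beta_\lambda/\pi$ over the $r$-neighbourhood of $I$, we find
\begin{equation}\label{density}
|A_\lambda\cap I|\le\frac{\beta_0}{\pi}(|I|+2r)+\frac{2yd}{\pi r}\le\frac{\beta_0}{\pi}|I|+2\gamma d .
\end{equation}
If $\kappa=1$, then $A_\lambda\subset[-d,\infty)$. Apply \eqref{density} to $I=[-d,-d+t]$ and integrate in $t$ to get
\[
|\lambda|_1+\frac{d^2}2=\int_{A_\lambda}(s+d)\,ds\ge\int_0^\infty\Big((1-2\gamma)d-\frac{\beta_0t}{\pi}\Big)_+dt=\frac{\pi(1-2\gamma)^2d^2}{2\beta_0}.
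\]
If $\kappa=2$, the intervals centred at $-d/2$ give in the same way
\[
|\lambda|_1+\frac{d^2}4\ge\int_{A_\lambda}\Big|s+\frac d2\Big|\,ds\ge\frac{\pi(1-2\gamma)^2d^2}{4\beta_0}.
\]
Now $(1-2\gamma)^2\ge(1-5\gamma)(1+\gamma)$. In both cases \eqref{nsize} gives $\kappa|\lambda|_1\ge(1-10\gamma)n_*$, contrary to the hypothesis. So $\beta_\lambda$ exceeds $\beta_0$ somewhere on the line.

Next, $\int_{A_\lambda}|s|\,ds\le|\lambda|_1+d^2/2\le\pi d^2/(2P)$. Splitting $A_\lambda$ at $|s|=|t|/2$, we obtain
\[
\beta_\lambda(t+iy)\le\frac{4yd}{t^2}+\frac{\pi d^2}{Py|t|}<P\qquad\text{for }|t|\ge t_0:=\frac{8d}{\gamma^2P}.
\]
By continuity, $\beta_\lambda(t+iy)=\beta_0$ for some $|t|<t_0$. Since $|\partial_t\beta_\lambda|\le d/y^2$, a grid in $[-t_0,t_0]+iy$ with spacing $\gamma^5d/(8P)$ has the required property.
\end{proof}

We turn to the dependence on $\eta$, for which the torus suffices. From here on $c$ and $C$ are absolute unless stated otherwise.

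\begin{theorem}[Uncertainty inequality on the torus]\label{thm:torus}
Let $d\ge2$, $P\le1/10$ and $\tau\ge1$. Let $u$ be supported in $\{|\ell|_1\le n\}$, with $\|u\|_2=1$ and $\int_{\T^d\setminus\Gamma}|\widehat u|^2\le e^{-\tau}$. Then
\begin{equation}\label{two}
nP\ge(c\tau-C)\log d .
\end{equation}
If $u$ is also supported in $\N_0^d$, then
\begin{equation}\label{one}
nP\ge(c\tau-C)\,d .
\end{equation}
\end{theorem}

\begin{proof}
We start with \eqref{one}. Fix $j\ne k$ and freeze all variables except $x_j$, so that $\widehat u(x)=g(e^{ix_j})$ for a polynomial $g$. Let $B$ be the set of points of the circle at angular distance more than $2P$ from $e^{ix_k}$. If $e^{ix_j}\in B$, then $x\notin\Gamma$. For $|w|=e^{-P}$, the Poisson kernel at $w$ is at least $c/P$ on an arc of length $8P$. So the harmonic measure $\omega_w$ satisfies $\omega_w(B)\ge c$. Subharmonicity of $\log|g|$ and Jensen's inequality give
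\[
e^{c\tau}|g(w)|^2\le\exp\int\log\big(|g|^2(1+e^\tau\one_B)\big)\,d\omega_w\le\int|g|^2(1+e^\tau\one_B)\,d\omega_w .
\]
Averaging over $\arg w$ and over the frozen variables, we get
\[
\sum_\ell|u(\ell)|^2e^{-2P\ell_j}\le2e^{-c\tau}.
\]
By Jensen's inequality again, $2P\sum_\ell\ell_j|u(\ell)|^2\ge c\tau-\log2$. Summing over $j$ proves \eqref{one}.

For \eqref{two}, consider the function
\[
v(z):=\log\|\widehat u(\cdot+z)\|_{L^2(\Gamma)},\qquad z\in\C^d .
\]
It is plurisubharmonic, being the logarithm of the norm of an entire $L^2$-valued map. We have $v(0)\ge-1$, and Parseval's identity gives $v(z)\le n|\Im z|_\infty$. If $x\in\R^d$ and $5P\le x_j-x_k\le16P$ for some $j,k$, then $\Gamma+x$ is disjoint from $\Gamma$, and so $v(x)\le-\tau/2$.

We claim that, for $0<b\le8P$,
\begin{equation}\label{twoconst}
v(z)\le nb-c\tau\quad\text{if }|\Im z|_\infty\le b\text{ and }6P\le\Re(z_j-z_k)\le15P\text{ for some }j,k.
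\end{equation}
Indeed, $w\mapsto v(\Re z+wb^{-1}\Im z)-n\Im w$ is subharmonic and nonpositive in the upper half-plane. It is at most $-\tau/2$ on $[-P/2,P/2]$, an interval whose harmonic measure at $w=ib$ is at least $c$. Evaluating at $w=ib$ proves \eqref{twoconst}.

For $d\ge25$ we use the analytic disc
\[
z_j(w):=-\frac{12P}{\log d}\log\Big(1-\Big(1-\frac1d\Big)e^{-2\pi ij/d}\,w\Big),\qquad|w|\le1 .
\]
It satisfies $z(0)=0$ and $|\Im z|_\infty\le b:=6\pi P/\log d\le8P$. When $|w|=1$, the argument of the logarithm has modulus in $[1/d,5/d]$ for some index $j$, and in $[1,2]$ for some index $k$. Hence
\[
6P\le\frac{12P}{\log d}\log\frac d5\le\Re(z_j-z_k)\le\frac{12P}{\log d}\log(2d)\le15P .
\]
So \eqref{twoconst} applies on the whole circle. The maximum principle gives $-1\le nb-c\tau$, which is \eqref{two}.

For $d<25$, take $z(w):=8Pwe_1$ and $b:=8P$. On the unit circle $v(z(w))\le nb$, and \eqref{twoconst} applies where $\Re w\ge3/4$. The sub-mean value inequality gives the same conclusion.
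\end{proof}

The last two lemmas supply matching test functions. The first attains the constant, and the second raises the confidence.

\begin{lemma}\label{lem:slater}
Let $\kappa\in\{1,2\}$ and $0<\gamma<1/10$, and let $d$ be large in terms of $\gamma$. There is an antisymmetric $u$ with $\|u\|_2\le1$, supported in $\{W\le(1+C\gamma)n_*/\kappa\}$, and also in $\N_0^d$ if $\kappa=1$, such that
\[
\int_{|x|_\infty\le(1-\gamma)P}|\widehat u|^2\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Let $M:=\lceil\pi d/((1-2\gamma)P)\rceil\ge d$ and $m:=\lceil\gamma M\rceil$. Take independent random variables $T$ and $Y$, with $T$ uniform on $(0,1)$ and $\Pr(Y\le k)=\sin^2(\pi k/2m)$ for $k=0,\dots,m$, where $Y$ is integer-valued. Define $w\ge0$ on $\Z$ by
\[
w(k)^2:=\Pr(\lfloor MT\rfloor+Y=k).
\]
Then $\sqrt M\,w$ rises as a sine on $[0,m]$, equals $1$ on $[m,M]$, and falls as a cosine on $[M,M+m]$. As in \cite{G1}, Parseval's identity converts its difference energy into an integral on the torus:
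\begin{equation}\label{energy}
4\int_{\T}|\widehat w|^2\sin^2(x/2)=\sum_k|w(k)-w(k-1)|^2\le\frac{\pi^2}{2Mm}.
\end{equation}

Put $k_0:=0$ if $\kappa=1$ and $k_0:=\lfloor(d-M)/2\rfloor$ if $\kappa=2$. For $1\le j\le d$ set
\[
\theta_j:=\frac{2\pi}M\Big(j-\frac{d+1}2\Big),\qquad\phi_j(k):=w(k-k_0)e^{-ik\theta_j}.
\]
The $\phi_j$ are orthonormal, because $\lfloor MT\rfloor+Y$ is uniform modulo $M$. So $u_0(\ell):=(d!)^{-1/2}\det[\phi_j(\ell_i)]$ is an antisymmetric unit vector. The one-point density of $|\widehat u_0|^2$ is $\sum_j|\widehat w(x-\theta_j)|^2$, and $|\theta_j|\le(1-2\gamma)P$. By \eqref{energy},
\begin{equation}\label{tail}
\int_{|x|_\infty>(1-\gamma)P}|\widehat u_0|^2\le d\int_{|x|>\gamma P}|\widehat w|^2\le\frac{Cd}{Mm\gamma^2P^2}\le\frac C{\gamma^3d}.
\end{equation}

Now let $\ell$ be distributed according to $|u_0|^2$. Its entries form a determinantal process with one-point density $d\,w(k-k_0)^2$, so $\operatorname{Var}\nu_t\le\E\nu_t\le d$. Also $\nu_t$ is deterministic for all but $2M$ values of $t$. Hence
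\[
\E\sum_t|\nu_t-\E\nu_t|\le2M\sqrt d .
\]
Since $\nu_t(\rho)=d\Pr(\lfloor dT\rfloor\ge t)$, we also have
\[
\sum_t|\E\nu_t-\nu_t(\rho)|\le d\,\E\big|k_0+\lfloor MT\rfloor+Y-\lfloor dT\rfloor\big|\le\frac{d(M-d)}{2\kappa}+d(m+2).
\]
By \eqref{Wcount} and Markov's inequality, outside an event of probability $2/(\gamma\sqrt d)$,
\[
W(\ell)\le\frac{d(M-d)}{2\kappa}+d(m+2)+\gamma dM\le(1+C\gamma)\frac{n_*}\kappa .
\]
Let $u$ be the restriction of $u_0$ to $\{W\le(1+C\gamma)n_*/\kappa\}$. Then $\|u-u_0\|_2^2\le2/(\gamma\sqrt d)$, and \eqref{tail} completes the proof.
\end{proof}

We will use the following theorem of Akhiezer \cite[Chapter V]{Ak}. Let $\phi$ be $2\pi$-periodic, real on $\R$, and holomorphic with $|\phi|\le B$ in the strip $|\Im z|<b$. Then for every $r>0$ there is a trigonometric polynomial $T$ of degree less than $r$ with
\begin{equation}\label{akh}
\sup_\R|\phi-T|\le3Be^{-br}.
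\end{equation}

\begin{lemma}\label{lem:mult}
Let $\kappa\in\{1,2\}$, $d\ge2$, $0<\gamma<1$ and $\tau>0$. There is a symmetric trigonometric polynomial $q\ne0$ on $\T^d$ such that
\begin{equation}\label{ratio}
\sup_{|x|_\infty>P}|q(x)|\le\tfrac12e^{-\tau}\inf_{|x|_\infty\le(1-\gamma)P}|q(x)| .
\end{equation}
Its frequencies $k$ satisfy $|k|_1\le C(d\log d+a_\kappa(d)\tau)/(\gamma P)$, and they lie in $\N_0^d$ if $\kappa=1$.
\end{lemma}

\begin{proof}
Let $I:=[-(1-\gamma/2)P,(1-\gamma/2)P]+2\pi\Z$. Call a point of $\T$ or $\T^d$ \emph{inner} if $|x|_\infty\le(1-\gamma)P$, and \emph{outer} if $|x|_\infty>P$.

For $\kappa=1$, put $A:=\tau+\log(10d)$. Let $\phi$ be the convolution of $\one_I$ with the centred Gaussian density of variance $(\gamma P)^2/(8A)$. Then $0\le\phi\le1$ on $\R$, with $\phi\ge1-e^{-A}$ at inner points and $\phi\le e^{-A}$ at outer points. Also $|\phi|\le e^{4A}$ for $|\Im z|<\gamma P$. By \eqref{akh} there is $T$ of degree less than $m:=\lceil6A/(\gamma P)\rceil$ with $|\phi-T|\le e^{-A}$. Take $q(x):=\prod_je^{imx_j}T(x_j)$. Its frequencies lie in $\N_0^d$ and satisfy $|k|_1\le2md$. At inner points $|q|\ge(1-2e^{-A})^d\ge4/5$. At outer points $|q|\le2e^{-A}(1+e^{-A})^d\le e^{-\tau}/5$. This gives \eqref{ratio}.

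For $\kappa=2$, put $A:=2\tau+4$, $b:=\gamma P/(4\log(4d))$ and
\[
v(z):=\frac1{2b}\int_{\R\setminus I}\sech\frac{\pi(z-s)}{2b}\,ds,\qquad\phi:=e^{-Av}.
\]
The kernel has positive real part for $|\Im z|<b$, so $|\phi|\le1$ in that strip. On $\R$ the kernel is a probability density with mass at most $1/(4d)$ outside $[-\gamma P/2,\gamma P/2]$. Thus $v\le1/(4d)$ at inner points and $v\ge3/4$ at outer points. Consequently $q_0(x):=\prod_j\phi(x_j)$ is at least $e^{-A/4}$ at inner points and at most $e^{-3A/4}$ at outer points.

Taking differences of the approximants in \eqref{akh}, we can write $\phi=\sum_{r\ge1}\phi_r$, where $\phi_r$ has degree less than $r/b$ and $\sup_\R|\phi_r|\le12e^{-r}$. With $D:=6d+2A$, set
\[
q(x):=\sum_{r_1+\dots+r_d\le D}\ \prod_j\phi_{r_j}(x_j).
\]
This polynomial is symmetric, its frequencies satisfy $|k|_1\le D/b$, and
\[
|q-q_0|\le e^{-D/2}\Big(12\sum_{r\ge1}e^{-r/2}\Big)^d\le e^{-D/2+3d}=e^{-A}.
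\]
The ratio of the supremum to the infimum in \eqref{ratio} is therefore at most $2e^{-A/2}/(1-e^{-A/2})\le e^{-\tau}/2$.
\end{proof}

\section{Proof of the Main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Let $P_0:=\arcsin\epsilon_0$, and choose $0<\gamma<\delta/10$ with $(1+\gamma)P_0\le\pi/2$. Suppose that an algorithm with $n\le(1-\delta)n_*/\kappa$ queries succeeds with probability $p>0$. Lemma \ref{lem:poly} provides a unit vector $f\in\cP_\kappa(n)$ with $\|\one_\Omega f\|^2\ge p$.

Lemma \ref{lem:cover} applies to every $\lambda$ occurring in $f$. Assigning to each such $\lambda$ one point of $\mathcal Z$, we obtain an orthogonal decomposition $f=\sum_{z\in\mathcal Z}f_z$ in which each $f_z$ satisfies the hypothesis of Corollary \ref{cor:small}. Hence
\[
\sqrt p\le\sum_{z\in\mathcal Z}\|\one_\Omega f_z\|\le\frac Cd ,
\]
with $C$ depending only on $\delta$ and $\epsilon_0$.

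(2) Let $\tau:=\log(1/\eta)$. Take $u$ from Lemma \ref{lem:slater} and $q$ from Lemma \ref{lem:mult}, with the same $\gamma$. Then $q\widehat u=\widehat{u_1}$ for an antisymmetric $u_1\neq0$, which is supported in $\N_0^d$ if $\kappa=1$. Every point outside $\Gamma$ satisfies $|x|_\infty>P$. So \eqref{ratio} gives
\[
\int_{\T^d\setminus\Gamma}|\widehat{u_1}|^2\le\frac{\eta^2}4\inf_{|x|_\infty\le(1-\gamma)P}|q|^2\le\frac{\eta^2}2\int_{\T^d}|\widehat{u_1}|^2 .
\]
Since $W$ is $1$-Lipschitz, Lemma \ref{lem:alg} yields
\[
N_\kappa(d,\epsilon,\eta)\le(1+C\gamma)\frac{n_*}\kappa+C\,\frac{d\log d+a_\kappa(d)\tau}{\gamma P}.
\]
Choose $\gamma$ to be a small multiple of $\delta$. By \eqref{nsize}, the term containing $d\log d$ is at most $\delta n_*/(2\kappa)$ for large $d$. As $P\ge\epsilon$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $d$ at least an absolute constant $d_0$, the upper bound follows from Theorem \ref{thm1}(2) with $\delta=\epsilon_0=1/2$. For $2\le d<d_0$, learn the $dd_0$-dimensional unitary $U\otimes I_{d_0}$ to accuracy $\epsilon/2$. Then output a $V$ for which $V\otimes I_{d_0}$ is closest to the estimate in diamond distance. The triangle inequality gives \eqref{task}, at a cost of at most $C(1+\log(1/\eta))/\epsilon$ queries.

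For the lower bound, let $n:=N_\kappa(d,\epsilon,\eta)$ and $\tau:=\log(1/\eta)\ge1$. By \cite[Theorem 1.2]{HKOT}, an algorithm in model 2 that attains $\|\mathcal U-\mathcal V\|_\diamond<\epsilon'<1/8$ with probability at least $2/3$ makes at least $cd^2/\epsilon'$ queries. Taking $\epsilon'=2.4\,\epsilon$, we get
\begin{equation}\label{hkot}
n\ge cd^2/\epsilon .
\end{equation}
Lemma \ref{lem:poly}(2) and Theorem \ref{thm:torus} give
\[
\Big(n+\binom d2\Big)P\ge(c\tau-C)\,a_\kappa(d).
\]
Since $a_\kappa(d)\le d$ and $\epsilon\le P\le2\epsilon$, it follows that
\[
c\,\frac{a_\kappa(d)\tau}{\epsilon}\le n+C\frac{d^2}\epsilon\le C'n ,
\]
where the last step uses \eqref{hkot}. Combining this with \eqref{hkot} completes the proof.
\end{proof}

\end{document}
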